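\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\U}{\kw{U}}
\newcommand{\El}{\kw{El}}
\newcommand{\Id}{\kw{Id}}
\newcommand{\J}{\kw{J}}
\newcommand{\refl}{\kw{refl}}
\newcommand{\fst}{\kw{fst}}
\newcommand{\snd}{\kw{snd}}
\newcommand{\zero}{\kw{zero}}
\newcommand{\suc}{\kw{suc}}
\newcommand{\natrec}{\kw{natrec}}
\newcommand{\prodrec}{\kw{prodrec}}
\newcommand{\unitrec}{\kw{unitrec}}
\newcommand{\emptyrec}{\kw{emptyrec}}
\newcommand{\abort}{\kw{abort}}
\newcommand{\ok}{\kw{ok}}
\newcommand{\chk}{\kw{check}}
\newcommand{\inl}{\kw{inl}}
\newcommand{\inr}{\kw{inr}}
\newcommand{\Ans}{\kw{Ans}}
\newcommand{\num}{\kw{num}}
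\newcommand{\lp}{{\circlearrowleft}}
\newcommand{\dummy}{{\lightning}}
\newcommand{\exc}{{\maltese}}
\newcommand{\evals}{\twoheadrightarrow}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\To}{\mathcal{T}_1}
\newcommand{\Tw}{\mathcal{T}_\omega}

\title{Erased matches under arbitrary consistent postulates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that extraction is sound for graded modal dependent type theory with \emph{erased matches} for weak $\Sigma$ and unit types, in every consistent context of erased postulates. A program of natural number type is extracted to a term that evaluates to a numeral, under both strict and non-strict evaluation, and the postulates prove that the program is equal to that numeral. This settles a conjecture of Abel, Danielsson and Eriksson. The theorem also holds in the presence of identity types and a hierarchy of universes.

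We then allow programs to transport along erased equations between natural numbers. Consistency is no longer enough: extraction is sound if and only if the postulates are $\Sigma_1$-sound. In particular, such transports may be combined with erased univalence and excluded middle.

Both results rest on a logical relation that is defined inside the type theory, and arranged so that it imposes no conditions on the postulates.
\end{abstract}

\section{Introduction}

Dependently typed programs contain proofs, types and indices that play no role at run time, and languages such as Agda and Idris let the programmer mark them as erased. It is convenient to use postulates in erased code, for instance excluded middle, univalence, or a lemma that has not been proved yet. One would then like to know that the compiled program still terminates with the right result.

Abel, Danielsson and Eriksson~\cite{ADE} prove such a guarantee for a graded modal type theory. Their theorem concerns a term $\Delta\vdash t:\Nat$ that uses the variables of $\Delta$ only in erased positions, and states that $t$ and its extraction $t^\bullet$ reduce to the same numeral. For non-empty $\Delta$ there are two side conditions:
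\begin{enumerate}
\item If run-time code may eliminate erased proofs of $\bot$, then $\Delta$ must be \emph{consistent}: there is no term $\Delta\vdash u:\bot$.
\item There must be no \emph{erased matches} for weak $\Sigma$ and unit types. Thus run-time code may not match on an erased pair, even if the components are used only in erased positions.
\end{enumerate}
The first condition is unavoidable. Without the second the source program can get stuck: if $z$ is a postulated pair, then $\prodrec_0\,z\,(x\,y.\,\zero)$ does not reduce. Its extraction, however, is $\zero$. It is conjectured in \cite[Section~7.2]{ADE} that extracted programs compute numerals in general, with the caveat that a good theorem should also explain why the numeral is the correct one.

We prove the conjecture, with the following notion of correctness: \emph{the equation between $t$ and the numeral is provable from $\Delta$, in the same type theory}. Nothing beyond consistency is assumed about $\Delta$. The postulates need not have an implementation or a model in sets, they may contradict function extensionality, and they may even have false arithmetical consequences.

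Our contributions are as follows:
\begin{enumerate}
\item In Section~\ref{sec:relation} we define a logical relation for erasure by a translation of the type theory into itself. It shows that every context, consistent or not, proves the correctness of each of its programs (Theorem~\ref{thm:provable}).
\item In Section~\ref{sec:soundness} we combine this with a termination argument and remove the second side condition above (Theorems~\ref{thm:main} and~\ref{thm:graded}). We treat the calculus of \cite{ADE}, including its unit types and graded $\Sigma$-types, and also an extension with identity types and infinitely many universes.
\item In Section~\ref{sec:transport} we add erased matches for equations between natural numbers, and determine exactly the contexts in which extraction remains sound (Theorem~\ref{thm:transport}). Along the way we show that these matches suffice to program an unbounded search.
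\end{enumerate}
Unlike those of \cite{ADE}, our proofs have not been mechanized. The next section compares the results with earlier work, and the technical development begins in Section~\ref{sec:language}.

\section{Relation to the state of the art}

\subsection{Open terms and erased matches}

The closest work is that of Danielsson~\cite{Dan}, who extends the soundness theorem of \cite{ADE} to identity types and quotients. His theorem for arbitrary consistent postulates still forbids erased matches for weak $\Sigma$, unit and identity types. He also shows that unrestricted transport along erased identity proofs is safe if the postulates can be implemented using equality reflection. That hypothesis is much stronger than consistency. It fails for univalence, which contradicts equality reflection, and for excluded middle, which has no implementation. Our first result needs only consistency, and our second shows which transports-between-numbers guarantee can be had without an implementation. On the other hand, we do not treat quotients or transports at arbitrary types (see Section~\ref{sec:discussion}).

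Theocharis and Brady~\cite{TB} prove by gluing that extracted code tracks the set-theoretic meaning of a program. In their theory run-time code cannot match on erased data.

A natural attack on the conjecture is to give the weak types $\eta$-rules, so that matches never get stuck. But this changes what follows from the postulates. For example, it identifies the functions $\lambda x.x$ and $\lambda x.\star$ on the weak unit type, and so refutes the postulate that they differ, whereas failures of function extensionality of this kind can be consistent~\cite{PT}. We use $\eta$-rules for weak types only to prove termination, where consistency plays no role.

\subsection{Realizability inside the theory}

Proving the correctness of a realizer in the theory that it came from is an old technique for arithmetic~\cite{Tro}. Letouzey~\cite{Let} applied it to extraction for the Calculus of Inductive Constructions. As observed in \cite[Section~2.7]{ADE}, his translation changes the context, and it is not shown there that consistent contexts stay consistent.

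Our translation has the shape of the parametricity translation of Bernardy, Jansson and Paterson~\cite{BJP}. We equip each translated type with a default element, an idea taken from the exceptional translation of P\'edrot and Tabareau~\cite{PT}. The defaults live only in the layer added by the translation, and the original types are left alone. As a result the translated context is inhabited over the original one, which removes the obstacle just mentioned. Our termination proof uses a set-theoretic version of the exceptional model, with a proof-relevant treatment of universes as in Coquand's canonicity proof~\cite{Coq}.

\section{Type theory and extraction}\label{sec:language}

\subsection{Syntax}

Let $\To$ be the calculus of \cite{ADE} with the extensions from Sections~7.3 and~8 of that paper. It is intensional Martin-L\"of type theory with one universe $\U=\U_0$, types $\Nat$ and $\bot$, graded $\Pi$-types $\Pi_p$ with $\eta$, and two kinds of graded $\Sigma$-types and unit types. The \emph{strong} types $\Sigma_{\&,p}$ and $\top_{\&}$ have $\eta$-rules, and the former has projections. The \emph{weak} types $\Sigma_{\otimes,p}$ and $\top_\otimes$ have dependent eliminators $\prodrec$ and $\unitrec$ and no $\eta$-rules. The motive of an eliminator can be any type.

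Grades are drawn from a modality structure with a \emph{well-behaved zero}: $0\neq1$, a product is $0$ only if a factor is, and a sum, meet or value of the function $\kw{nr}$ (used for $\natrec$) is $0$ only if all the combined grades are. Typing and judgemental equality only require grade annotations to match. We write $\omega$ for any non-zero grade and leave out grades that do not affect extraction. Unlabelled $\Sigma$, $\times$ and $\top$ are strong.

The theory $\Tw$ adds non-cumulative universes $\U_i:\U_{i+1}$, where $\Pi$ and $\Sigma$ land in the maximum of the two levels, and identity types $\Id\,A\,a\,b$ with $\refl$ and the based eliminator $\J$. Each $\J$ carries a mark $0$ or $\omega$, which typing and equality ignore. All our arguments apply to both theories. For $\To$ one skips whatever concerns identity types, so consistency always means consistency in the theory at hand.

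As is usual when models are constructed, the official syntax is fully annotated. Term formers record the types involved, and an element of a universe is a code that is decoded by $\El$. We do not display this information. Theorem~\ref{thm:annotations} transfers our results to the unannotated syntax of \cite{ADE}.

\subsection{The target language}

The target is the untyped language of \cite{ADE}, which we instrument with three constructions: $\abort$, $\ok$ and $\chk\,v\,v'$. The \emph{values} are $\lambda x.v$, $(v,v')$, $\zero$, $\suc\,v$, $\star$, the dummy $\dummy$, and $\ok$. We write $\lp$ for $(\lambda x.x\,x)(\lambda x.x\,x)$.

Fix either the strict or the non-strict semantics. An \emph{answer} is a value in the strict case, and an arbitrary term in the non-strict case. The contractions are
\begin{gather*}
(\lambda x.v)\,w\to v[w/x]\ \ (w\text{ an answer}),\qquad
\fst\,(v_1,v_2)\to v_1,\qquad \snd\,(v_1,v_2)\to v_2,\\
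\prodrec\,(v_1,v_2)\,(x\,y.\,v)\to v[v_1/x,v_2/y],\qquad
\unitrec\,{\star}\,v\to v,\qquad \chk\,\ok\,v\to v,\\
\natrec\,v\,(m\,r.\,v')\,\zero\to v,\qquad
\natrec\,v\,(m\,r.\,v')\,(\suc\,w)\to v'[w/m,\ \natrec\,v\,(m\,r.\,v')\,w/r].
\end{gather*}
They may be performed in \emph{evaluation contexts} $E$. These descend into the function of an application, into the scrutinee of an eliminator (the first argument of $\chk$), and, in the strict case, into the argument of a value. A term \emph{fails} if it reduces to a term $E[\abort]$, which is irreducible and not a value.

\emph{Extended reduction} also reduces under an outermost sequence of $\suc$ constructors in the non-strict case, and is just $\to$ in the strict case. We write $\evals$ for its reflexive, transitive closure, and $\underline n$ for numerals. Both reduction relations are deterministic.

\subsection{Run-time terms}

Instead of the usage relation we use a more liberal judgement that only records what is needed at run time.

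\begin{definition}[Instrumented extraction]
Figure~\ref{fig:extraction} defines the instrumented extraction $t^+$, and the judgement $S\vDash t$, read ``$t$ can be run if the variables in the set $S$ are available''. The \emph{extraction} $t^\bullet$ is obtained from $t^+$ by replacing $\abort$ by $\lp$, $\ok$ by $\lp$ (non-strict) or $\dummy$ (strict), and $\chk\,v\,v'$ by $v'$. A \emph{program} in $\Delta$ is a term $\Delta\vdash t:\Nat$ with $\emptyset\vDash t$. It \emph{uses} $\emptyrec_0$ or $\J_0$ if the corresponding line of the figure occurs in the derivation of $\emptyset\vDash t$.
\end{definition}

\begin{figure}[t]
\[
\begin{array}{lll}
t & t^+ & S\vDash t\text{ holds if}\\\hline
x & x & x\in S\\
\text{a code of a type} & \lp\ /\ \dummy & \text{always}\\
\lambda^\omega x.u & \lambda x.u^+ & S,x\vDash u\\
\lambda^0 x.u & u^+[\lp/x]\ /\ \lambda x.u^+ & S\vDash u\\
s\,{}^\omega u & s^+\,u^+ & S\vDash s,u\\
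s\,{}^0 u & s^+\ /\ s^+\,\dummy & S\vDash s\\
({}^\omega s,u) & (s^+,u^+)\ /\ (\lambda x\,y.(x,y))\,s^+\,u^+ & S\vDash s,u\\
({}^0 s,u) & u^+ & S\vDash u\\
\fst_\omega\,s,\ \ \snd_\omega\,s & \fst\,s^+,\ \ \snd\,s^+ & S\vDash s\\
\fst_0\,s & \lp & \text{never}\\
\snd_0\,s & s^+ & S\vDash s\\
\prodrec_{0,p}\,s\,(x\,y.\,u) & u^+[\lp/x,\lp/y] & S\vDash u\\
\prodrec_{\omega,0}\,s\,(x\,y.\,u) & (\lambda y.u^+[\lp/x])\,s^+ & S\vDash s\text{ and }S,y\vDash u\\
\prodrec_{\omega,\omega}\,s\,(x\,y.\,u) & \prodrec\,s^+\,(x\,y.\,u^+) & S\vDash s\text{ and }S,x,y\vDash u\\
\star,\ \ \zero,\ \ \refl & \star,\ \ \zero,\ \ \ok & \text{always}\\
\unitrec_0\,s\,u & u^+ & S\vDash u\\
\unitrec_\omega\,s\,u & \unitrec\,s^+\,u^+ & S\vDash s,u\\
\suc\,u & \suc\,u^+\ /\ (\lambda x.\suc\,x)\,u^+ & S\vDash u\\
\natrec\,u\,(m\,r.\,u')\,s & \natrec\,u^+\,(m\,r.\,u'^+)\,s^+ & S\vDash s,u\text{ and }S,m,r\vDash u'\\
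\emptyrec_0\,s & \abort & \text{always}\\
\emptyrec_\omega\,s & \abort & S\vDash s\\
\J_\omega\,u\,s & \chk\,s^+\,u^+ & S\vDash s,u\\
\J_0\,u\,s & u^+ & S\vDash u\text{ and }s\text{ is an equation in }\Nat
\end{array}
\]
\caption{Instrumented extraction and run-time terms. Alternatives are given as non-strict / strict, and bound variables are not in $S$. The first grade of $\prodrec$ is that of the match, and the second that of the $\Sigma$-type. Motives and the endpoints of equations are always erased.}\label{fig:extraction}
\end{figure}

For $\To$ the function $t\mapsto t^\bullet$ is exactly the extraction function of \cite{ADE}. Note that the erased matches $\prodrec_0$ and $\unitrec_0$ are always allowed.

\begin{theorem}[Usage]\label{thm:usage}
Let $t$ be a term of $\To$. If $\gamma\blacktriangleright t$ holds for the usage relation of \cite{ADE}, either without modes or in the run-time mode, then $\{x\mid\gamma(x)\neq0\}\vDash t$. If the side condition $\kw{Emptyrec}\,0$ is false, then $\emptyrec_0$ is not used.
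\end{theorem}
\begin{proof}
By induction on the usage derivation, using that $\vDash$ is monotone in $S$. Since the zero is well-behaved, the support of a sum, meet or $\kw{nr}$-combination of contexts contains the supports of its arguments. Scaling by a non-zero grade preserves both the support and the run-time mode. If $\gamma'\le\gamma$, then $\gamma'=\gamma'\wedge\gamma$, so subsumption only enlarges the support. The variables bound by $\lambda^0$ and $\prodrec_{0,p}$, and the first one bound by $\prodrec_{\omega,0}$, get grade $0$. Finally, the usage rules forbid $\fst_0$ in the run-time mode.
\end{proof}

\begin{theorem}[Removing the instrumentation]\label{thm:simulation}
If $t^+\evals\underline n$, then $t^\bullet\evals\underline n$.
\end{theorem}
\begin{proof}
The replacement that defines $t^\bullet$ commutes with substitution, preserves answers and fixes numerals. In the strict case it preserves values. A step that contracts a $\chk$, or takes place within the first argument of one, leaves the image unchanged. Any other step is mapped to a step.
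\end{proof}

\section{A logical relation inside the theory}\label{sec:relation}

An erased pair need not reduce to a pair, but the theory can reason as if it did, by means of $\prodrec$. A relation that is itself a type family can take advantage of this. The terms constructed in this section are never run, so they only have to be well-typed, and we give their binders grade $1$.

\subsection{Arithmetic}

Define $m\doteq n:\U_0$ by recursion on $m$ and $n$: $(\zero\doteq\zero)=\top$, $(\suc\,m\doteq\suc\,n)=(m\doteq n)$, and $\bot$ in the other cases. With this equality both theories interpret Heyting arithmetic. In $\Tw$ the types $m\doteq n$ and $\Id\,\Nat\,m\,n$ are logically equivalent.

Fix a standard coding of instrumented target terms, with de Bruijn indices, by natural numbers. We write $\Lambda$ for $\Nat$ when it is used as the type of codes, and identify terms with their codes. The term formers, substitution, the one-step reduction functions and the map $\num:\Nat\to\Lambda$ from numbers to numerals are primitive recursive. So we have small types $\Ans(w)$, $v\to^*w$ and $v\evals w$, the last two of which quantify existentially over a number of steps. We freely use elementary facts about them that Heyting arithmetic proves: the laws of substitution, transitivity, determinism, closure under evaluation contexts, and the outcome of any particular finite computation.

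For identity types we also need a kind of sum. For a type $G$ and $N:\U_0$ let
\[
G\oplus N:=\Sigma(k:\Nat).\,(k\doteq\zero\to G)\times T(k),\qquad\text{where }T(\zero)=\top,\ \ T(\suc\,k)=N.
\]
Let $\inl\,g:=(\zero,\lambda\_.\,g,\star)$ and $\inr\,n:=(\underline1,\lambda h.\,\emptyrec\,h,n)$. An element is \emph{genuine} if its first component $k$ satisfies $k\doteq\zero$. By the $\eta$-rules, an element with first component $\zero$ is judgementally of the form $\inl\,g$. Recursion on $k$ thus gives a dependent case analysis into $\inl\,g$ and non-genuine elements, and this case analysis computes on $\inl\,g$. Every element of $G\oplus\bot$ is provably genuine.

\subsection{Decorations}

The relation at a type variable has to come from somewhere. We therefore give each variable $x$ a companion $x^\circ$, its \emph{decoration}. The decoration of a type includes a relation, and the decoration of a function acts on decorations. Every element has a default decoration, which is what postulates will get.

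\begin{definition}[Structures]
Contexts are translated by $\epsilon^\circ:=\epsilon$ and $(\Gamma,x:A)^\circ:=\Gamma^\circ,x:A,x^\circ:D_A(x)$. The \emph{structure} of a type $\Gamma\vdash A$ consists of the following fields in context $\Gamma^\circ$:
\begin{itemize}
\item a type $D_A(x)$ of decorations and a default $\delta_A(x):D_A(x)$, for $x:A$;
\item a type $V_A(x,x^\circ,w)$, for $x:A$, $x^\circ:D_A(x)$ and $w:\Lambda$;
\item in $\Tw$ only, a code $N_A:\U_0$ and a term $c_A(x,x_1,x_2):\Id\,(D_A(x))\,x_1\,x_2\oplus N_A$, for $x:A$ and $x_1,x_2:D_A(x)$.
\end{itemize}
The \emph{logical relation} is
\[
R_A(x,x^\circ,v):=\Sigma(w:\Lambda).\,(v\to^*w)\times\Ans(w)\times V_A(x,x^\circ,w).
\]
\end{definition}

We define structures and the translation $t^\circ$ of terms by simultaneous recursion on expressions. The fields of $\El\,X$ are the components of $X^\circ$. For the other types they are given below. In the clauses for $\Pi$ and $\Sigma$ the domain is $x:A$ and the codomain is $B$, so the fields of $B$ may mention $x$ and $x^\circ$. We write $\pi_1,\pi_2$ for the projections, which for weak pairs are defined using $\prodrec$.

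\paragraph{Decorations and defaults.}
For $\Nat$, $\bot$ and both unit types, $D(x):=\top$ and $\delta(x):=\star$. Further,
\begin{align*}
D_\Pi(f)&:=\Pi(x:A)(x^\circ:D_A(x)).\,D_B(f\,x),\\
\delta_\Pi(f)&:=\lambda x\,x^\circ.\,\delta_B(f\,x),\\
D_\Sigma(s)&:=\Sigma(x^\circ:D_A(\pi_1s)).\,D_B[\pi_1s/x](\pi_2s),\\
\delta_\Sigma(s)&:=\bigl(\delta_A(\pi_1s),\ \delta_B[\pi_1s/x,\delta_A(\pi_1s)/x^\circ](\pi_2s)\bigr),\\
D_{\U_i}(X)&:=\Sigma(D:X\to\U_i)(\delta:\Pi x.\,D\,x)(V:\Pi x.\,D\,x\to\Lambda\to\U_i)\\
&\qquad\ (N:\U_0).\ \Pi x\,x_1\,x_2.\ \Id\,(D\,x)\,x_1\,x_2\oplus N,\\
\delta_{\U_i}(X)&:=(\lambda\_.\,X,\ \lambda x.\,x,\ \lambda\_\,\_\,\_.\,X,\ \top,\ \lambda\_\,\_\,\_.\,\inr\,\star),\\
D_{\Id\,A\,a\,b}(e)&:=\Id\,(D_A(b))\,(e_*a^\circ)\,b^\circ\oplus N_A.
\end{align*}
Here $e_*$ is transport in the family $D_A$. Note that $D_\Sigma$ is a strong $\Sigma$-type even if $\Sigma$ is weak. The default for an identity type is defined by generalizing over $b^\circ$ and applying $\J$ to $e$, with base case $c_A(a,a^\circ,-)$.

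For $\Nat$ we let $N:=\bot$ and $c:=\inl\,\refl$, which is well-typed by the $\eta$-rule for $\top$. For every other type former $N:=\top$ and $c:=\inr\,\star$.

\paragraph{The relation.}
For unit types $V(x,x^\circ,w):=(w\doteq\star)$, for universes $V:=\top$, and $V_\bot:=\bot$. The remaining clauses are
\begin{align*}
V_\Nat(\zero,\star,w)&:=w\doteq\zero,\\
V_\Nat(\suc\,n,\star,w)&:=\Sigma v.\ (w\doteq\suc\,v)\times\Ans(v)\times R_\Nat(n,\star,v),\\
V_{\Pi_\omega}(f,f^\circ,w)&:=\Pi x\,x^\circ\,v.\ \Ans(v)\to R_A(x,x^\circ,v)\to R_B(f\,x,f^\circ\,x\,x^\circ,w\,v),\\
V_{\Pi_0}(f,f^\circ,w)&:=\Pi x\,x^\circ.\ R_B(f\,x,\ f^\circ\,x\,x^\circ,\ w\ /\ w\,\dummy),\\
V_{\Sigma_\omega}(s,s^\circ,w)&:=\Sigma v_1\,v_2.\ (w\doteq(v_1,v_2))\times R_A(\pi_1s,\fst\,s^\circ,v_1)\times R_B(\pi_2s,\snd\,s^\circ,v_2),\\
V_{\Sigma_0}(s,s^\circ,w)&:=R_B(\pi_2s,\snd\,s^\circ,w),\\
V_{\Id}(e,e^\circ,w)&:=(w\doteq\ok)\times(e^\circ\text{ is genuine}).
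\end{align*}
The first two clauses are a recursion into $\Lambda\to\U_0$. In the clauses for $\Sigma$ the relation $R_B$ is instantiated with $\pi_1s/x$ and $\fst\,s^\circ/x^\circ$. To make $V_X$ land in the same universe as $X$, we officially multiply each of these types by $X$. That factor is inhabited by the first argument, and we ignore it from now on.

To translate $\J$ we need the following induction principle.

\begin{theorem}[Decorated path induction]\label{thm:path}
Let $a:A$ and $a^\circ:D_A(a)$. Let $P$ be a family over $y:A$, $y^\circ:D_A(y)$, $e:\Id\,A\,a\,y$ and $e^\circ:D_{\Id\,A\,a\,y}(e)$, and let $p_0:P(a,a^\circ,\refl,\inl\,\refl)$.
\begin{enumerate}
\item The theory proves that $P$ is inhabited whenever $e^\circ$ is genuine.
\item From any section $p_1$ of $P$ one can construct a section whose value at $(a,a^\circ,\refl,\inl\,\refl)$ is judgementally $p_0$.
\end{enumerate}
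\end{theorem}
\begin{proof}
Generalize over $y^\circ$ and $e^\circ$ and apply $\J$ to $e$. Now $e^\circ:\Id\,(D_A(a))\,a^\circ\,y^\circ\oplus N_A$. If $e^\circ$ is $\inl\,g$, then apply $\J$ to $g$ and return $p_0$. Otherwise we have a contradiction in (1), and return $p_1$ in (2). All three eliminations compute at the given point.
\end{proof}

\paragraph{Terms.}
A variable $x$ is translated to $x^\circ$. A code formed by a type former is translated to the tuple of the fields above, built from codes instead of types and $\lambda$-abstracted over their arguments. Furthermore
\begin{gather*}
(\lambda x.u)^\circ:=\lambda x\,x^\circ.u^\circ,\qquad (s\,u)^\circ:=s^\circ\,u\,u^\circ,\qquad (s,u)^\circ:=(s^\circ,u^\circ),\\
(\fst\,s)^\circ:=\fst\,s^\circ,\qquad(\snd\,s)^\circ:=\snd\,s^\circ,\qquad
\star^\circ:=\zero^\circ:=(\suc\,u)^\circ:=\star,\qquad\refl^\circ:=\inl\,\refl.
\end{gather*}
For an eliminator with motive $C$, write $\theta(s)$ for the term with scrutinee $s$, the other arguments being as in Figure~\ref{fig:extraction}. The variable of the motive is $z$. We let $\theta(s)^\circ$ be
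\[
\begin{array}{ll}
\delta_C(\theta(s))&\text{for }\emptyrec,\\[2pt]
\prodrec\,\bigl(z.\,\Pi z^\circ.D_C(\theta(z))\bigr)\,s\,\bigl(x\,y.\,\lambda z^\circ.\,u^\circ[\fst\,z^\circ/x^\circ,\snd\,z^\circ/y^\circ]\bigr)\,s^\circ&\text{for }\prodrec,\\[2pt]
\unitrec\,\bigl(z.\,D_C[\star/z^\circ](\theta(z))\bigr)\,s\,u^\circ&\text{for }\unitrec,\\[2pt]
\natrec\,\bigl(z.\,D_C[\star/z^\circ](\theta(z))\bigr)\,u^\circ\,\bigl(m\,r^\circ.\,u'^\circ[\star/m^\circ,\theta(m)/r]\bigr)\,s&\text{for }\natrec.
\end{array}
\]
For $\J$ the motive depends on an endpoint $y$ and a proof $e$, and we write $\theta(y,e)$. We let $\theta(b,s)^\circ$ be the value at $(b,b^\circ,s,s^\circ)$ of the section from Theorem~\ref{thm:path}(2), for $P:=D_C(\theta(y,e))$, $p_0:=u^\circ$ and $p_1:=\delta_C(\theta(y,e))$.

\begin{theorem}[Translation]\label{thm:translation}
If $\Gamma\vdash A$, then the structure of $A$ is well-formed in $\Gamma^\circ$. If $\Gamma\vdash t:A$, then $\Gamma^\circ\vdash t^\circ:D_A(t)$. Judgementally equal types have judgementally equal fields, and judgementally equal terms have judgementally equal translations.
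\end{theorem}
\begin{proof}
By induction on expressions, the translation turns a substitution $[u/x]$ into $[u/x,u^\circ/x^\circ]$. We then use induction on derivations, where we may assume that each rule has its presuppositions as premises.

The formation rules are checked by inspection. For a code in $\U_i$ the fields $D$ and $V$ take values in $\U_i$, and $D_{\U_i}(X)$ lies in $\U_{i+1}$. (In $\To$ it is a large type, which suffices because $\U$ has no code.) The decoding equations for $\El$ hold by $\beta$-reduction of the tuple of fields.

The rules for functions and strong pairs, including $\beta$ and $\eta$, follow from the same rules for the translated terms. Weak pairs are well-typed because $\pi_1$ and $\pi_2$ compute on pairs. For $\prodrec$, the induction hypothesis gives
\[
u^\circ:D_C[(x,y)/z,(x^\circ,y^\circ)/z^\circ](u).
\]
Since $(\fst\,z^\circ,\snd\,z^\circ)=z^\circ$ and $\theta((x,y))=u$, the branch has the required type. For $s=(a,b)$ the translation reduces to $u^\circ[a/x,a^\circ/x^\circ,b/y,b^\circ/y^\circ]$, which is $(u[a/x,b/y])^\circ$.

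Decorations of numbers and unit elements are all equal to $\star$. This gives the typing rules for $\unitrec$ and $\natrec$, and the $\eta$-rule for $\top$. The $\beta$-rules for these eliminators follow by reduction: for instance, $\theta(\suc\,n)^\circ$ reduces to $u'^\circ[n/m,\star/m^\circ,\theta(n)/r,\theta(n)^\circ/r^\circ]$. The case of $\emptyrec$ is immediate, and both rules for $\J$ are given by Theorem~\ref{thm:path}(2).

Conversion uses the hypothesis for type equality. The congruence rules hold because each clause is built from the subexpressions and their translations by term formers and substitution.
\end{proof}

\begin{theorem}[Default decorations]\label{thm:default}
For every context $\Delta$ there is a substitution $\Delta\vdash\sigma_\Delta:\Delta^\circ$ that is the identity on the variables of $\Delta$.
\end{theorem}
\begin{proof}
By induction on $\Delta$, extending $\sigma_\Delta$ by $x\mapsto x$ and $x^\circ\mapsto\delta_A(x)[\sigma_\Delta]$.
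\end{proof}

\subsection{The fundamental lemma}

Let $\Gamma^S$ be $\Gamma^\circ$ extended with a variable $\hat x:\Lambda$ for each $x:A$ in $\Gamma$, and with a hypothesis $R_A(x,x^\circ,\hat x)$ for each $x\in S$. Let $t^+\rho:\Lambda$ be the term that computes the result of substituting $\hat x$ for every $x$ in $t^+$. The theory proves the following, directly from the definition of $R$:
\begin{itemize}
\item[(R1)] If $w$ is an answer and $V_A(a,a^\circ,w)$, then $R_A(a,a^\circ,w)$.
\item[(R2)] If $v\to^*v'$ and $R_A(a,a^\circ,v')$, then $R_A(a,a^\circ,v)$.
\item[(R3)] If $R_A(a,a^\circ,v)$, then $v\to^*v'$ for an answer $v'$ with $R_A(a,a^\circ,v')$. In the non-strict case we take $v'$ to be $v$.
\end{itemize}

\begin{theorem}[Fundamental lemma]\label{thm:fundamental}
If $\Gamma\vdash t:A$ and $S\vDash t$, then $R_A(t,t^\circ,t^+\rho)$ is inhabited in $\Gamma^S$.
\end{theorem}
\begin{proof}
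By external induction on the typing derivation. In each case we reason inside the theory, and use (R1) and (R2) without mention. Conversion follows from Theorem~\ref{thm:translation}, and variables are covered by the hypotheses. Codes, $\star$, $\zero$ and $\refl$ are extracted to answers that satisfy $V$.

\emph{Functions.} The term $(\lambda^\omega x.u)^+\rho$ is an answer. Applied to an answer $v$ that is related to $x$, it reduces to $u^+(\rho,v/x)$, and the induction hypothesis applies. For $\lambda^0$ we use the induction hypothesis with $\hat x:=\lp$ (non-strict) or $\hat x:=\dummy$ (strict), as no hypothesis about $\hat x$ is needed.

For $s\,{}^\omega u$ we have $s^+\rho\to^*w$ with $V_{\Pi_\omega}(s,s^\circ,w)$. Let $v'$ be obtained from $u^+\rho$ by (R3). Then $(s\,{}^\omega u)^+\rho\to^*w\,v'$, and we instantiate $V_{\Pi_\omega}$ with $u$, $u^\circ$ and $v'$. For $s\,{}^0u$ we instantiate $V_{\Pi_0}$ with $u$ and $u^\circ$.

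\emph{Pairs, projections and successors.} The extraction of $({}^\omega s,u)$ reduces to the pair of the answers given by (R3), and similarly for $\suc\,u$. For $({}^0s,u)$ the term $u^+\rho$ reduces to an answer that satisfies $R_B$, which is $V_{\Sigma_0}$. For a projection we reduce the extracted scrutinee to an answer that satisfies $V_\Sigma$, and read off the relevant component.

\emph{Matches on pairs.} Let $t=\theta(s)$, with branch $x\,y.\,u$ and $s:\Sigma_{\otimes,p}(x:A').B$. First we find $v_1,v_2:\Lambda$ such that
\[
t^+\rho\to^*v:=u^+(\rho,v_1/x,v_2/y)
\]
and $H(s,s^\circ)$ holds. Here $H(z,z^\circ)$ consists of $R_{A'}(\pi_1z,\fst\,z^\circ,v_1)$ if $x$ is available in $u$, and of $R_B(\pi_2z,\snd\,z^\circ,v_2)$ if $y$ is.
\begin{itemize}
\item For $\prodrec_{\omega,\omega}$ the clause $V_{\Sigma_\omega}$ provides $v_1$ and $v_2$.
\item For $\prodrec_{\omega,0}$ the clause $V_{\Sigma_0}$ shows that $s^+\rho$ satisfies $R_B$. We take $v_1:=\lp$ and get $v_2$ from (R3).
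\item For an erased match we take $v_1:=v_2:=\lp$, and $H$ is trivial.
\end{itemize}
Keeping $v_1$ and $v_2$ fixed, it now suffices to prove
\[
\Pi z\,z^\circ.\ H(z,z^\circ)\to R_C(\theta(z),\theta(z)^\circ,v).
\]
We apply the theory's own $\prodrec$ to $z$, so $z$ becomes $(x,y)$. By $\eta$, $z^\circ$ is a pair $(x^\circ,y^\circ)$. Then $\theta(z)$ and $\theta(z)^\circ$ compute to $u$ and $u^\circ$, and the goal is the induction hypothesis for $u$.

\emph{Matches on the unit.} We have $t^+\rho\to^*u^+\rho$, either by the induction hypothesis for $s$ or because the match is erased. We prove $\Pi z.\,R_C[\star/z^\circ](\theta(z),\theta(z)^\circ,u^+\rho)$ by $\unitrec$, using the induction hypothesis for $u$.

\emph{Recursion.} Let $\theta^+(v)$ be the extracted recursor, under $\rho$, applied to $v$. We prove
\[
\Pi v.\ R_\Nat(z,\star,v)\to R_C[\star/z^\circ](\theta(z),\theta(z)^\circ,\theta^+(v))
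\]
by internal induction on $z$. For $\zero$ we have $\theta^+(v)\to^*u^+\rho$, and use the hypothesis for $u$. For $\suc\,m$ we have $v\to^*\suc\,v'$ with $R_\Nat(m,\star,v')$, so $\theta^+(v)\to^*u'^+(\rho,v'/m,\theta^+(v')/r)$. The hypothesis for $u'$ applies, because the internal induction hypothesis relates $\theta(m)$ and $\theta^+(v')$. We then instantiate $z$ with $s$ and $v$ with $s^+\rho$.

\emph{The empty type.} The scrutinee is a term of type $\bot$ in $\Gamma$, so the goal follows by $\emptyrec$.

\emph{Identity types.} For $\J_\omega$ the induction hypothesis shows that $s^+\rho\to^*\ok$ and that $s^\circ$ is genuine. For $\J_0$ the decoration $s^\circ$ is genuine because $N_\Nat=\bot$. In both cases $t^+\rho\to^*u^+\rho$. We apply Theorem~\ref{thm:path}(1) to $R_C(\theta(y,e),\theta(y,e)^\circ,u^+\rho)$, with the hypothesis for $u$ as $p_0$.
\end{proof}

\begin{theorem}[Provable correctness]\label{thm:provable}
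For every program $t$ in $\Delta$ the type $t^+\evals\num(t)$ is inhabited in $\Delta$.
\end{theorem}
\begin{proof}
Apply the fundamental lemma with $S=\emptyset$. Substitute $\sigma_\Delta$, and let each $\hat x$ be the code of the variable $x$. This gives $R_\Nat(t,\star,t^+)$ in $\Delta$. It remains to prove $\Pi n\,v.\,R_\Nat(n,\star,v)\to(v\evals\num(n))$, which we do by internal induction on $n$. In the step case $v\to^*\suc\,v'$ for an answer $v'$ with $v'\evals\num(n)$. In the non-strict case we continue under $\suc$. In the strict case $v'$ is a value, so it is already $\num(n)$.
\end{proof}

\begin{theorem}[Finite runs]\label{thm:runs}
Let $t$ be a program in $\Delta$, and suppose that $t^+\evals w$, where $w$ is irreducible for extended reduction. If $w=\underline n$, then $t\doteq\underline n$ is inhabited in $\Delta$. If $w$ is not a numeral, then $\Delta$ is inconsistent.
\end{theorem}
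\begin{proof}
The theory verifies the given finite computation, and it proves that numerals are irreducible. By Theorem~\ref{thm:provable} and determinism, $\num(t)\doteq w$ is inhabited in $\Delta$. Let $g$ be the primitive recursive function that maps $\num(n)$ to $n+1$ and other codes to $0$. Then $\suc\,t\doteq g(w)$ is inhabited. This type is judgementally $t\doteq\underline n$ in the first case, and $\bot$ in the second.
\end{proof}

\subsection{Omitting annotations}

Let $|{-}|$ map $\To$ to the syntax of \cite{ADE} by dropping $\El$ and the extra annotations. It preserves derivability and does not affect $\vDash$ or extraction. For the converse direction we follow the usual route via injectivity of type formers (compare \cite{CS}, and see \cite{Car} for a general way to prove injectivity).

We use one fact about the unannotated calculus \cite{AOV,ADE}: its type formers are injective, and two expressions are judgementally equal exactly when a type-directed algorithm accepts them. The algorithm reduces to weak head normal form, applies $\eta$ at $\Pi$, strong $\Sigma$ and strong unit types, and otherwise compares heads and subexpressions, including motives.

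\begin{theorem}[Annotations]\label{thm:annotations}
\leavevmode
\begin{enumerate}
\item If $\Gamma\vdash t:A$ and $\Gamma\vdash u:A$ in $\To$, and $|\Gamma|\vdash|t|=|u|:|A|$, then $\Gamma\vdash t=u:A$. The same holds for types.
\item Every derivable judgement of the unannotated calculus is the image of a derivable judgement of $\To$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that $\Pi$ and $\Sigma$ are injective in $\To$. Add two fields to structures, a type and a family over it. They are $A$ and $B$ for $\Pi$- and $\Sigma$-types, and constantly $\Nat$ for the other formers. Add corresponding components to $D_\U$, with default $\Nat$. Theorems~\ref{thm:translation} and~\ref{thm:default} hold with the same proofs. So $\Gamma\vdash\Pi\,A\,B=\Pi\,A'\,B'$ gives $A=A'$ and $B=B'$ over $\Gamma^\circ$, and $\sigma_\Gamma$ brings these equations back to $\Gamma$. Likewise for $\Sigma$.

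It follows that in a well-typed redex the annotations of the constructor agree with those of the eliminator. Hence each weak head step from $|t|$ lifts to an equation $t=t'$, and similarly for types, using the decoding equations.

We prove (1) by induction on an accepting run of the algorithm, whose context and type are matched with $|\Gamma|$ and $|A|$ up to judgemental equality. Simultaneously we prove that two well-typed annotated terms whose images are accepted as equal neutrals have equal types and are equal. Reduction steps lift as just shown, and $\eta$-steps are rules of $\To$. Type formers and their codes are compared by congruence. The annotations of two constructors agree by injectivity, since the terms have the same type. The annotations of two neutral eliminations agree by injectivity, since their scrutinees have equal types, and their motives are equal by the induction hypothesis.

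For (2) we use induction on derivations and lift the premises. By (1), any two well-formed lifts of the same context, type or term are equal. So the lifted premises can be made to fit the rule by conversion.
\end{proof}

\section{Soundness of extraction}\label{sec:soundness}

A consistent context may prove that a computation terminates when it does not, so Theorem~\ref{thm:provable} does not yet give us a numeral. By Theorem~\ref{thm:runs}, however, it suffices to show that evaluation \emph{stops}, possibly at $\abort$. For this we can use a model in which every context is inhabited. As usual for such models, we assume a sequence of set-theoretic universes $\mathcal U_0\in\mathcal U_1\in\cdots$.

\begin{definition}[Exceptional model]
A \emph{semantic type} is a set $X$ with a distinguished element $\exc_X$ and a relation $W_X$ between elements of $X$ and target terms. We let $Q_X(a,v)$ hold if $v$ fails, or if $v\to^*w$ for an answer $w$ with $W_X(a,w)$.

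Contexts are interpreted as sets, types as families of semantic types, and terms as arbitrary sections of the underlying families of sets:
\begin{itemize}
\item $\Pi$-types are sets of all dependent functions, and both kinds of $\Sigma$-types are sets of dependent pairs. The element $\exc$ is defined pointwise.
\item $\bot$ and both unit types are singletons.
\item $\U_i$ is the set of semantic types whose underlying set is in $\mathcal U_i$. Its element $\exc$ is the interpretation of $\bot$, and $\El$ is the inclusion.
\item $\Nat$ is freely generated by $\zero$, $\exc$ and $\suc$.
\item $\Id\,A\,a\,b$ contains $\exc$, and a further element $\refl$ if $a=b$.
\end{itemize}
The eliminators satisfy their usual equations on constructors. On $\exc$ the eliminators $\natrec$, $\J$ and $\emptyrec$ return the element $\exc$ of the motive.

The relation $W$ is defined by the clauses for $V$, with decorations deleted and $Q$ in place of $R$. In addition $W_\Nat(\exc,w)$ is false, and $W_\Id(e,w)$ holds exactly when $e=\refl$ and $w=\ok$.
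\end{definition}

All $\beta$- and $\eta$-rules hold, and all operations commute with substitution, so this is a model. Every context has an element, built from the elements $\exc$.

\begin{theorem}[Fundamental lemma for termination]\label{thm:fundamental-sets}
Let $\Gamma\vdash t:A$, and let $S\vDash t$ be derived without $\J_0$. Let $\xi\in\den\Gamma$, and let $\rho$ be a target substitution such that $Q(\xi(x),\rho(x))$ holds, at the type of $x$, for all $x\in S$. Then $Q_{\den A\xi}(\den t\xi,t^+\rho)$.

If $\emptyrec_0$ is not used either, then the same holds when the alternative ``$v$ fails'' is removed from the definition of $Q$.
\end{theorem}
\begin{proof}
We follow the proof of Theorem~\ref{thm:fundamental}, now reasoning externally, with $\den t\xi$ in place of $t$ and $t^\circ$. Properties (R1)--(R3) hold for $Q$, the last with the added alternative that $v$ fails. Whenever that proof evaluates a subterm, the subterm stands in an evaluation context. So if it fails, then the whole term fails, and a failing term satisfies $Q$ at every type. Otherwise we perform the same reductions as before. The source side differs only for the following eliminators.
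\begin{itemize}
\item For $\prodrec$ and $\unitrec$, erased or not, the scrutinee denotes an actual pair or the unique element. The induction hypothesis for the branch applies directly.
\item For $\natrec$ we use induction on the element denoted by the scrutinee. In the new case $\exc$ the extracted scrutinee fails.
\item For $\emptyrec$ the extracted term is $\abort$, which fails. In the variant without failure the grade is $\omega$, and the induction hypothesis for the scrutinee is contradictory.
\item For $\J_\omega$, unless the extracted scrutinee fails, it reduces to $\ok$ and the scrutinee denotes $\refl$. Then the endpoints are equal and $\den t\xi=\den u\xi$, so the hypothesis for $u$ applies.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Termination]\label{thm:termination}
Let $t$ be a program in any context $\Delta$, and assume that it does not use $\J_0$. Then one of the following holds:
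\begin{enumerate}
\item $t^+\evals\underline n$, and $\den t\xi=\suc^n\,\zero$ for every $\xi\in\den\Delta$;
\item $t^+\evals\suc^k(E[\abort])$ for some $k$ and $E$.
\end{enumerate}
If $t$ does not use $\emptyrec_0$, then the first holds.
\end{theorem}
\begin{proof}
For each $\xi\in\den\Delta$ we have $Q_\Nat(\den t\xi,t^+)$. By induction on $m\in\den\Nat$, if $Q_\Nat(m,v)$, then either $m=\suc^n\,\zero$ and $v\evals\underline n$, or $v\evals\suc^k(E[\abort])$. In the strict case we use that the argument of $\suc$ is a value, and so does not reduce. The second outcome does not arise in the variant without failure. Both outcomes are irreducible, so by determinism the outcome does not depend on $\xi$. Finally, $\den\Delta$ is inhabited.
\end{proof}

We can now prove the main result.

\begin{theorem}[Operational soundness with erased matches]\label{thm:main}
Let $t$ be a program in a context $\Delta$ of $\To$ or $\Tw$, and assume that it does not use $\J_0$. If $t$ uses $\emptyrec_0$, then assume that $\Delta$ is consistent. Then there is a natural number $n$ such that
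\begin{enumerate}
\item $t^\bullet\evals\underline n$,
\item the type $t\doteq\underline n$ is inhabited in $\Delta$, and
\item if $\Theta\vdash\sigma:\Delta$ and $\Theta\vdash t[\sigma]=\underline m:\Nat$, then $m=n$.
\end{enumerate}
\end{theorem}
\begin{proof}
The second outcome of Theorem~\ref{thm:termination} requires that $t$ uses $\emptyrec_0$, and by Theorem~\ref{thm:runs} it implies that $\Delta$ is inconsistent. So we have the first outcome. Now (1) follows from Theorem~\ref{thm:simulation}, and (2) from Theorem~\ref{thm:runs}. For (3), choose $\xi\in\den\Theta$. Then $\suc^m\,\zero=\den{t[\sigma]}\xi=\den t(\den\sigma\xi)=\suc^n\,\zero$.
\end{proof}

In the terminology of \cite{ADE} we get the following.

\begin{theorem}[Operational soundness for the graded calculus]\label{thm:graded}
Consider the calculus of \cite{ADE} with unit types and graded $\Sigma$-types, over a modality structure with a well-behaved zero, and with arbitrary side conditions $\kw{Prodrec}$ and $\kw{Unitrec}$. Suppose that $\Delta\vdash t:\Nat$, that $\mathbf 0\blacktriangleright t$ holds (without modes or in the run-time mode), and that $\Delta$ is consistent if $\kw{Emptyrec}\,0$ is true. Then the three conclusions of Theorem~\ref{thm:main} hold, for both strict and non-strict extraction.
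\end{theorem}
\begin{proof}
Lift $\Delta\vdash t:\Nat$ by Theorem~\ref{thm:annotations}. The lifted term is a program by Theorem~\ref{thm:usage}, and the lifted context is consistent if $\Delta$ is, because $|{-}|$ preserves typing. Apply Theorem~\ref{thm:main}. For (2) we drop the annotations again, and for (3) we lift $\sigma$ and the equation.
\end{proof}

If $\Delta$ is consistent, then (2) determines $n$. By (3), whenever the source term does reduce to a numeral, that numeral is $\underline n$. So the only part of the earlier theorem that we give up is that the source term always reduces to a numeral, and the example in the introduction shows that this part is false with erased matches.

\section{Extension: erased equations between numbers}\label{sec:transport}

A typical use of $\J_0$ is to convert a vector of length $m+n$ into one of length $n+m$ when both lengths are erased. Theorem~\ref{thm:provable} covers such programs, but Theorem~\ref{thm:termination} does not. We now show that this is not an artefact of the proof.

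\begin{definition}[$\Sigma_1$-soundness]
A context $\Delta$ is \emph{$\Sigma_1$-sound} if the following holds for every primitive recursive function $f$, represented by a closed term: if $\Sigma(n:\Nat).\,f\,n\doteq\zero$ is inhabited in $\Delta$, then $f(n)=0$ for some natural number $n$.
\end{definition}

\begin{theorem}[Unbounded search]\label{thm:search}
Let $f$ be primitive recursive, and let $\Delta\vdash u:\Sigma(n:\Nat).\,f\,n\doteq\zero$ in $\Tw$. Then there is a program $t$ in $\Delta$ such that $f\,t\doteq\zero$ is inhabited in $\Delta$.
\end{theorem}
\begin{proof}
The difficulty is that $u$ is erased, so we cannot recurse on its first component at run time. Instead we use it to type a form of self-application. We define $f$ using non-zero grades, so that $\emptyset\vDash f$, and write $\to$ for $\Pi_\omega$.

Define $j<k$ by $(j<\zero)=\bot$, $(\zero<\suc\,k)=\top$ and $(\suc\,j<\suc\,k)=(j<k)$. Let
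\begin{align*}
M&:=\Sigma_\omega(n:\Nat).\,\Sigma_0(\_:f\,n\doteq\zero).\,\top,\\
P(k)&:=\Pi_\omega(i:\Nat).\,\Pi_0(\_:f\,(k+i)\doteq\zero).\,M.
\end{align*}
By recursion on $k$ define $F(k,-):\Nat\to\U_0$ such that
\begin{gather*}
F(\zero,j)=\top,\qquad F(\suc\,k,\zero)=H(k)\to P(k),\qquad F(\suc\,k,\suc\,j)=F(k,j),\\
\text{where}\quad H(k):=\Pi_\omega(j:\Nat).\,\Pi_0(\_:j<k).\,F(k,j).
\end{gather*}
We use $\J_0$ in only one way. From an erased proof that $k$ is non-zero we get an erased proof of $\Id\,\Nat\,(\suc\,(\kw{pred}\,k))\,k$. So when we construct a run-time term of a type $C(k)$, we may assume that $k$ is $\suc\,k'$ for an erased $k'$.

First we define $\kw{step}:\Pi_0(k:\Nat).\,H(k)\to P(k)$. Given $k$, $h$, $i$ and $e:f\,(k+i)\doteq\zero$, we match on the run-time number $f\,i$, with a motive that supplies an erased equation between $f\,i$ and the pattern. If $f\,i$ is zero, then we return $i$ together with that equation. Otherwise $e$ shows that $k$ is non-zero. We generalize over $h$ and $e$, assume that $k$ is $\suc\,k'$, and return
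\[
h\ \zero\ {\star}\ (\lambda^\omega j.\lambda^0l.\ h\,(\suc\,j)\,l)\ (\suc\,i)\ e'.
\]
Here $h\,\zero\,\star$ has type $H(k')\to P(k')$, the $\lambda$-abstraction has type $H(k')$ by the equations for $<$ and $F$, and $e':f\,(k'+\suc\,i)\doteq\zero$ is an erased proof obtained from $e$.

Next we define $\kw{all}:\Pi_\omega(j:\Nat).\,\Pi_0(k:\Nat).\,\Pi_0(l:j<k).\,F(k,j)$ by recursion on the run-time number $j$. In both cases $l$ shows that $k$ is non-zero, so we generalize over $l$ and assume that $k$ is $\suc\,k'$. For $\zero$ we return $\kw{step}\,k'$. For $\suc\,j$ we return the recursive result applied to $k'$ and $l$.

Finally let $k:=\fst\,u$, let $e:f\,(k+\zero)\doteq\zero$ be obtained from $\snd\,u$, and let
\[
s:=\kw{step}\ k\ (\lambda^\omega j.\lambda^0l.\ \kw{all}\,j\,k\,l)\ \zero\ e\ :\ M.
\]
The term $u$ occurs only in erased positions, so $t:=\fst\,s$ is a program. The term $\fst\,(\snd\,s)$ has type $f\,t\doteq\zero$.
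\end{proof}

\begin{theorem}[Soundness with erased transports]\label{thm:transport}
For a context $\Delta$ of $\Tw$, and for either evaluation strategy, the following are equivalent:
\begin{enumerate}
\item $\Delta$ is $\Sigma_1$-sound.
\item For every program $t$ in $\Delta$, which may use $\J_0$ and all other erased matches, there is an $n$ such that $t^\bullet\evals\underline n$ and $t\doteq\underline n$ is inhabited in $\Delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and let $f(k)$ be $0$ exactly when $k$ steps of extended reduction take $t^+$ to a numeral. By Theorem~\ref{thm:provable} the context proves that $f$ has a zero. So it has one, that is, $t^+\evals\underline n$ for some $n$. We conclude by Theorems~\ref{thm:simulation} and~\ref{thm:runs}.

Assume (2). Then $\Delta$ is consistent, since a term $\Delta\vdash s:\bot$ would give a program $\emptyrec_0\,s$ whose extraction is $\lp$. Suppose that $\Delta$ proves that $f$ has a zero, and take $t$ from Theorem~\ref{thm:search}. By (2), $t\doteq\underline n$ is inhabited for some $n$, and hence so is $f\,\underline n\doteq\zero$. If $f(n)\neq0$, then the latter type is judgementally $\bot$. So $f(n)=0$.
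\end{proof}

A context is $\Sigma_1$-sound if it has an element in a model whose natural numbers are standard. The simplicial set model is such a model, and it validates univalence~\cite{KL} and excluded middle for propositions~\cite{KLem}. Thus extraction is sound for programs that use all the erased matches of Figure~\ref{fig:extraction} together with erased postulates of these two principles.

In contrast, consider the postulate that some number codes a derivation of $\bot$ in the empty context of $\Tw$. It is consistent by G\"odel's second incompleteness theorem, but not $\Sigma_1$-sound. Under this postulate extraction is sound for all programs that do not use $\J_0$, and unsound for some program that does.

\section{Discussion}\label{sec:discussion}

\subsection{Erased matches for other identity types}

The restriction of $\J_0$ to equations in $\Nat$ cannot simply be dropped, since unrestricted erased transport is incompatible with univalence~\cite{Dan}. Indeed, univalence turns the bijection that swaps $0$ and $1$ into a proof of $\Id\,\U\,\Nat\,\Nat$. Transporting $\zero$ along this proof gives a term that is provably equal to $\underline1$, but its extraction would be $\zero$.

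In the translation the difference shows up in the field $N_A$. A number has only one decoration, so a postulated equation between numbers can be given a genuine decoration. A type has many decorations, and a postulated equation between types need not respect them.

\subsection{What is not covered}

We have not treated quotients, or the limited form of erased transport called $[\,]$-cong in \cite{Dan}. The principle K may be assumed as an erased postulate, but it is not among our run-time eliminators. Our rule for $\J_\omega$ erases the motive. With such a rule $[\,]$-cong would give unrestricted erased transport, so a treatment of it would have to track which motives are available at run time.

\section{Conclusions}

We have shown that erased matches for weak $\Sigma$ and unit types are sound under any consistent collection of erased postulates, and that the computed numeral is provably equal to the source program. When erased matches for equations between numbers are added, the exact condition on the postulates becomes $\Sigma_1$-soundness. The proofs separate two concerns: correctness, which the context itself can prove, and termination, which is established outside it.

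Several questions remain:
\begin{itemize}
\item Can the translation be added to the Agda development of \cite{ADE}? The main new ingredient would be the arithmetization of the target language.
\item Does the method extend to quotients and to general inductive families?
\item Is $[\,]$-cong, combined with run-time motives, sound in every $\Sigma_1$-sound context?
\end{itemize}

\end{document}
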